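\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}

\title[A short construction of random Young towers]
{A short construction of random Young towers for predominantly expanding
multimodal circle maps}
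\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random compositions of the circle maps
$f_{\omega_0}(x)=\alpha\xi(x+\omega_0)+a\ (\mathrm{mod}\ 1)$, where $\xi$ is a
$\mathcal C^2$ function with non-degenerate critical points and $\omega_0$ is
uniformly distributed in $[-\varepsilon,\varepsilon]$. Castro and Tenaglia
proved that, given $c\in(0,1)$, this system has a random Young tower with
exponential tails when $\alpha$ is large and $\varepsilon>\alpha^{c-1}$. We give
a short, self-contained proof, based on a one-step estimate for the expected
length of an interval raised to the power $-1/3$. It applies as soon as
$\alpha\min\{\varepsilon,1\}$ exceeds a constant depending only on $\xi$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the statistical theory of a chaotic map $f$ with invariant probability
$\mu$ rests on the speed at which the correlations
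$\int\varphi\circ f^n\,\psi\,\dd\mu-\int\varphi\,\dd\mu\int\psi\,\dd\mu$ tend to
zero. This speed can be obtained from the spectrum of a transfer operator, or
from the towers of Young \cite{Young1,Young2}. In the second approach one looks
for a set $\Delta$ and a return time $R$ such that $f^R$ is an expanding map of
$\Delta$ with full branches and bounded distortion. The tail of $R$ then
controls the correlations.

For a random composition $f^n_\omega$ over a shift $\theta$, with sample measures
$\mu_\omega$, the corresponding quantities are the \emph{quenched correlations}
\[
\int\varphi\circ f^n_\omega\,\psi\,\dd\mu_\omega
-\int\varphi\,\dd\mu_{\theta^n\omega}\int\psi\,\dd\mu_\omega .
\]
Both approaches have random versions. For transfer operators see \cite{Buzzi}.
Random towers were introduced by Baladi, Benedicks and Maume-Deschamps
\cite{BBM} and developed in \cite{Du,BBR,Su}.

This paper concerns circle maps which expand strongly outside a small
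neighbourhood of their critical points. Without noise they may have sinks. With
enough noise they have a positive Lyapunov exponent, as shown by Lian and
Stenlund \cite{LS} and by Blumenthal and Yang \cite{BY}. A tower is harder to
obtain, because an unlucky noise sequence can keep an interval near a sink for
any length of time.

Castro and Tenaglia \cite{CT} overcame this difficulty in several stages. They
prove large deviation bounds for the derivative and for the recurrence to the
critical set, and deduce that hyperbolic times are frequent. Among these they
select the \emph{Young times}, after which the noise carries a small ball over
the base. They then adapt the partition algorithm of \cite[Chapter 5]{Alves},
with its satellite sets, and finish with a measurable selection argument. Lamb,
Tenaglia and Turaev \cite{LTT} extended this scheme to general non-uniformly
expanding systems with diffusive noise, without establishing aperiodicity.

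We prove the main theorem of \cite{CT} without any of these stages. The base is
the circle minus a point. Given an interval, we cut it into at least four
pieces, each short compared with its distance from the critical set. We apply
the map to each piece and cut the images at the integers. Intervals of length
one have returned, and we repeat the procedure on the others. Two observations
complete the proof.
\begin{itemize}
\item Since we cut at \emph{every} step, the distance between two points,
relative to the interval containing them, at least doubles at every step. This
gives expansion and bounded distortion for every noise sequence, even when the
map itself contracts.
\item Give weight $|I|^{-1/3}$ to a point whose current interval $I$ has not
returned. On average over the noise, each step multiplies the total weight by
$O((\alpha\varepsilon)^{-1/3})$ or less, if $\varepsilon\le1$. This gives the
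exponential tail.
\end{itemize}
The rule involves no choices, so the return time is measurable.

The ingredients have well-known precedents. Chopping intervals according to
their distance from the critical set goes back at least to Benedicks and
Carleson \cite{BC}, and is used to build induced Markov maps in, for instance,
\cite{DHL}. The second observation is a growth lemma in the sense of Chernov
\cite{Chernov}, with a fractional exponent as in Chernov and Zhang \cite{CZ}.
Eslami \cite{Eslami} builds inducing schemes for deterministic piecewise
expanding maps from a growth lemma, by stopping pieces once they cover a
reference set; this is the closest construction to ours. Negative powers of a
distance are also standard Lyapunov functions for random two-point motions, see
\cite{BCG}. Our contribution is to combine these ideas for maps with critical
points, where the growth lemma holds only in expectation. The argument uses
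dimension one and the size of $\alpha$, and does not recover the general result
of \cite{LTT}.

Section~\ref{sec:main} contains the model and the statements.
Section~\ref{sec:cut} defines the cutting rule and proves the growth lemma.
Section~\ref{sec:tower} builds the tower and proves Theorem~\ref{thm:A}; no
outside result is used up to that point. Section~\ref{sec:decay} records the
consequence for correlations.

\section{Main results}\label{sec:main}

\subsection{The model}\label{sec:model}

Let $\Sone=\R/\Z$, with Lebesgue measure $m$. Fix a $\mathcal C^2$ function
$\xi:\Sone\to\R$, which we also view as a periodic function on $\R$. We assume
that its critical set $\mathscr C=\{\xi'=0\}$ is finite and that $\xi''\neq0$ on
$\mathscr C$. Then $|\xi'(x)|/\mathrm{dist}(x,\mathscr C)$ is bounded below by a
positive constant: near $\mathscr C$ because $\xi''\ne0$ there, and elsewhere by
compactness. Hence there is $B=B(\xi)\geq1$ such that
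\begin{equation}\label{eq:B}
\|\xi''\|_\infty\le B
\qquad\text{and}\qquad
m\{x\in\Sone;\ |\xi'(x)|\le r\}\le Br\quad\text{for all }r>0.
\end{equation}

Given $\alpha>0$, $a\in[0,1)$ and $t\in\R$, define
\[
g_t:\R\to\R,\qquad g_t(x)=\alpha\xi(x+t)+a,
\]
and let $f_t:\Sone\to\Sone$ be $g_t$ taken modulo $1$. Let $\nu$ be the uniform
probability on $[-\varepsilon,\varepsilon]$, let
$\Omega=[-\varepsilon,\varepsilon]^{\Z}$ and $\PP=\nu^{\otimes\Z}$, and let
$\theta$ be the left shift. The random dynamical system and its lift are
\[
f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0},
\qquad
g^n_\omega=g_{\omega_{n-1}}\circ\dots\circ g_{\omega_0}.
\]
The law of $\omega_n\ (\mathrm{mod}\ 1)$ has density at most
$\lceil2\varepsilon\rceil/(2\varepsilon)$, and therefore at most
\[
D:=1+1/\varepsilon .
\]
We write $\Delta=(0,1)$ and identify it with the open arc
$\Sone\setminus\{0\}$. Distances in $\Delta$ are Euclidean, and $|I|$ is the
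length of an interval $I$.

\subsection{Main results}

Random Young towers are defined in Section~\ref{sec:def}.

\begin{mtheorem}\label{thm:A}
Let $a\in[0,1)$ and $\alpha,\varepsilon>0$, and suppose that
\begin{equation}\label{eq:hyp}
\lambda:=2000\,B\,(D/\alpha)^{1/3}\le 1/2 .
\end{equation}
Then $f^n_\omega$ admits a random Young tower on the interval $\Delta=(0,1)$,
with the following properties.
\begin{enumerate}
\item[(i)] $\PP\otimes m(R>n)\le\lambda^n$ for all $n\ge0$. Moreover, there is
$C\in L^2(\Omega,\PP)$ such that $m(R_\omega>n)\le C(\omega)e^{-\gamma n}$ for
all $n\ge0$, where $\gamma=\frac13\log(1/\lambda)$.
\item[(ii)] If $P$ is a partition element with return time $n$, then
$f^n_\omega:P\to\Delta$ is a diffeomorphism, and for $x,y\in P$
\[
|(f^n_\omega)'(x)|\ge2^n,\qquad
\log\frac{|(f^n_\omega)'(x)|}{|(f^n_\omega)'(y)|}
\le4\,|f^n_\omega(x)-f^n_\omega(y)|.
\]
\item[(iii)] $m(R_\omega=1)\ge1/2$ for every $\omega\in\Omega$.
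\end{enumerate}
In particular, given $c\in(0,1)$, these conclusions hold for all sufficiently
large $\alpha$ and all $\varepsilon>\alpha^{c-1}$.
\end{mtheorem}

The last sentence contains \cite[Theorem A]{CT}. It follows from the rest,
because $D/\alpha\le2\alpha^{-c}$ when $\alpha\ge1$ and
$\varepsilon>\alpha^{c-1}$. As in \cite{CT}, the general theory of random towers
then gives the following.

\begin{mcorollary}\label{cor:B}
Assume \eqref{eq:hyp}. The skew product
$(\omega,x)\mapsto(\theta\omega,f_{\omega_0}(x))$ has an invariant probability
$\mu_\omega(\dd x)\PP(\dd\omega)$ with $\mu_\omega\ll m$ almost surely. There
are $C'\in L^2(\Omega,\PP)$ and $\gamma'>0$ such that, almost surely, for all
$n$, all bounded measurable $\varphi$ and all Lipschitz $\psi$, both
\[
\Big|\int\varphi\circ f^n_\omega\,\psi\,\dd m
-\int\varphi\,\dd\mu_{\theta^n\omega}\int\psi\,\dd m\Big|
\quad\text{and}\quad
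\Big|\int\varphi\circ f^n_{\theta^{-n}\omega}\,\psi\,\dd m
-\int\varphi\,\dd\mu_{\omega}\int\psi\,\dd m\Big|
\]
are at most $C'(\omega)e^{-\gamma' n}\|\varphi\|_\infty\|\psi\|_{\mathrm{Lip}}$.
\end{mcorollary}

\begin{remark}
For $\varepsilon\le1$, condition \eqref{eq:hyp} holds once $\alpha\varepsilon$
exceeds a constant depending on $\xi$. For a statement valid for all $a$, this
is optimal up to the constant, by the sink example of \cite{LS}. Indeed, choose
$a$ so that $f_0$ fixes some $p\in\mathscr C$, and let
$\alpha\varepsilon\le1/(4B)$. If $|x-p|\le\varepsilon$ and $|t|\le\varepsilon$,
then $|f_t(x)-p|\le2\alpha B\varepsilon^2\le\varepsilon$ and
$|f_t'(x)|\le2\alpha B\varepsilon\le1/2$. So no such point $x$ lies in an
expanding branch.
\end{remark}

\subsection{Random Young towers}\label{sec:def}

We use the definition of \cite[Section 2.3]{CT}. A \emph{random tower} on
$\Delta$ is given by a measurable, almost everywhere finite return time
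$R(\omega,x)=R_\omega(x)\geq1$ and, for almost every $\omega$, a countable
partition $\mathcal P(\omega)$ of $\Delta$ (mod $0$). One requires that
$R_\omega$ is constant on each element of $\mathcal P(\omega)$ and that
$f^R_\omega(x):=f_\omega^{R_\omega(x)}(x)\in\Delta$. The tower and the tower map
$F_\omega:\Delta_\omega\to\Delta_{\theta\omega}$ are
\begin{gather*}
\Delta_\omega=\{(x,\ell)\in\Delta\times\Z_{\ge0};\
\ell<R_{\theta^{-\ell}\omega}(x)\},\\
F_\omega(x,\ell)=
\begin{cases}
(x,\ell+1)&\text{if }\ell+1<R_{\theta^{-\ell}\omega}(x),\\
(f^R_{\theta^{-\ell}\omega}(x),0)&\text{if }\ell+1=R_{\theta^{-\ell}\omega}(x).
\end{cases}
\end{gather*}
The sets $P\times\{\ell\}\subset\Delta_\omega$ with
$P\in\mathcal P(\theta^{-\ell}\omega)$ form a partition
$\widehat{\mathcal P}(\omega)$. The \emph{separation time} $s_\omega(x,y)$ of
$x,y\in\Delta$ is the least $k\ge0$ such that the $k$-th iterates of
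$(\omega,x)$ and $(\omega,y)$ under the induced map
$(\omega,x)\mapsto(\theta^{R_\omega(x)}\omega,f^R_\omega(x))$ lie in different
partition elements.

The first return of $F$ from $P\times\{\ell\}$ to level $0$ is
$f^R_{\theta^{-\ell}\omega}|_P$, so the first two conditions below can be stated
on the base. The tower is a \emph{random Young tower} if the following hold for
almost every $\omega$, with constants independent of $\omega$.
\begin{enumerate}
\item[(P1)] \textbf{Markov.} The map $f^R_\omega:P\to\Delta$ is a bijection
(mod $0$) for each $P\in\mathcal P(\omega)$.
\item[(P2)] \textbf{Bounded distortion.} There are $C_0>0$ and $\beta\in(0,1)$
such that, for $x,y\in P\in\mathcal P(\omega)$ and $n=R_\omega|_P$,
\[
\log\frac{|(f^n_\omega)'(x)|}{|(f^n_\omega)'(y)|}
\le C_0\,\beta^{s_{\theta^n\omega}(f^n_\omega(x),f^n_\omega(y))}.
\]
\item[(P3)] \textbf{Weak expansion.} The diameter of
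$\bigvee_{j=0}^n(F^j_\omega)^{-1}\widehat{\mathcal P}(\theta^j\omega)$ tends to
$0$ as $n\to\infty$.
\item[(P4)] \textbf{Aperiodicity.} There are positive integers $t_1,\dots,t_N$
with greatest common divisor $1$, and $\varepsilon_1,\dots,\varepsilon_N>0$,
such that $m(R_\omega=t_i)>\varepsilon_i$ for each $i$.
\item[(P5)] \textbf{Non-degeneracy of the return time.} Whether $R_\omega(x)=n$
is determined by $x$ and $\omega_0,\dots,\omega_{n-1}$, and
$\int R\,\dd(\PP\otimes m)<\infty$.
\end{enumerate}

\section{The cutting rule}\label{sec:cut}

Throughout this section $I\subset\R$ is an open interval with $0<|I|\le1$, and
$t\in\R$. The \emph{dyadic subintervals} of $I$ are the open intervals obtained
from $I$ by repeated bisection. We call a dyadic subinterval $K$
\emph{admissible} if
\begin{equation}\label{eq:adm}
|K|\le\frac{|I|}4
\qquad\text{and}\qquad
B|K|\le\inf_{x\in K}|\xi'(x+t)|.
\end{equation}
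Let $\mathcal W(I,t)$ be the family of maximal admissible intervals. Its members
are pairwise disjoint. They cover $I$ up to a countable set, since a point $x$
with $\xi'(x+t)\ne0$ which is not a bisection point lies in some admissible
interval. The map $g_t$ is a diffeomorphism of each member onto its image.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:piece}
Let $K\in\mathcal W(I,t)$ and $x,y\in K$, and put $u=|\xi'(x+t)|$. Then
\begin{enumerate}
\item[(a)] $\dfrac{|g_t'(x)|}{|g_t'(y)|}\le1+\dfrac{|x-y|}{|K|}\le2$;
\smallskip
\item[(b)] $|g_t(K)|\ge\dfrac{\alpha u}{8}\min\Big\{|I|,\dfrac uB\Big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:adm},
$|\xi'(x+t)-\xi'(y+t)|\le B|x-y|\le|\xi'(y+t)|\,|x-y|/|K|$. This is (a).

If $|K|<|I|/4$, then by maximality the dyadic parent $K'$ of $K$ fails the
second condition in \eqref{eq:adm}. Hence
$u\le\inf_{K'}|\xi'(\cdot+t)|+B|K'|<2B|K'|=4B|K|$. So in all cases
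$|K|\ge\frac14\min\{|I|,u/B\}$. By (a), $|g_t'|\ge\alpha u/2$ on $K$, and (b)
follows.
\end{proof}

\begin{lemma}\label{lem:moment}
If a random point $Y\in\Sone$ has density at most $H$, then
\[
\E\,|\xi'(Y)|^{-p}\le\frac{(BH)^p}{1-p}\qquad\text{for }0<p<1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the event $|\xi'(Y)|^{-p}\ge v$ has probability at most
$\min\{1,BHv^{-1/p}\}$. Integrate over $v>0$.
\end{proof}

\subsection{The growth lemma}

\begin{definition}\label{def:succ}
Suppose that $x\in K\in\mathcal W(I,t)$ and $g_t(x)\notin\Z$. The
\emph{successor} $\Phi(I,t,x)$ is the component of $g_t(K)\setminus\Z$ which
contains $g_t(x)$.
\end{definition}

Given $I$ and $t$, the successor is defined for all but countably many
$x\in I$. It is an open interval of length at most $1$, with equality exactly
when it is an integer translate of $\Delta$. For such intervals define
\[
V(I')=
\begin{cases}
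|I'|^{-1/3}&\text{if }|I'|<1,\\
0&\text{if }|I'|=1.
\end{cases}
\]

\begin{proposition}\label{prop:growth}
Let $X$ be uniformly distributed in $I$, and let $T$ be a real random variable
independent of $X$. If $Y=X+T\ (\mathrm{mod}\ 1)$ has density at most $H$, then
\[
\E\,V(\Phi(I,T,X))\le36\,B\,(H/\alpha)^{1/3}\,|I|^{-1/3}.
\]
\end{proposition}

\begin{proof}
Fix $t$ and $K\in\mathcal W(I,t)$. At most two components $I'$ of
$g_t(K)\setminus\Z$ are shorter than $1$. By Lemma~\ref{lem:piece}(a), the
preimage of $I'$ in $K$ has length at most $2|K||I'|/|g_t(K)|$. Since
$|I'|\le|g_t(K)|$,
\begin{equation}\label{eq:two}
\int_KV(\Phi(I,t,x))\,\dd x
\le\frac{2|K|}{|g_t(K)|}\sum_{I'}|I'|^{2/3}
\le\int_K4\,|g_t(K)|^{-1/3}\,\dd x .
\end{equation}
By Lemma~\ref{lem:piece}(b), the last integrand is at most
$8\alpha^{-1/3}(|I|^{-1/3}u^{-1/3}+B^{1/3}u^{-2/3})$, where $u=|\xi'(x+t)|$. Sum
over $K$, divide by $|I|$ and average over $t$. Using Lemma~\ref{lem:moment} we
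obtain
\begin{align*}
\E\,V(\Phi(I,T,X))
&\le8\alpha^{-1/3}\Big(|I|^{-1/3}\,\E|\xi'(Y)|^{-1/3}
+B^{1/3}\,\E|\xi'(Y)|^{-2/3}\Big)\\
&\le(H/\alpha)^{1/3}\Big(12B^{1/3}|I|^{-1/3}+24BH^{1/3}\Big).
\end{align*}
The density of $X\ (\mathrm{mod}\ 1)$ is at most $1/|I|$, so by independence the
same is true of $Y$. We may therefore assume that $H\le1/|I|$, and the
proposition follows.
\end{proof}

\section{Random Young towers}\label{sec:tower}

\subsection{Pathwise construction}

Fix $\omega\in\Omega$. For $x\in\Delta$ put $x_n=g^n_\omega(x)$ and
\[
I_0=\Delta,\qquad I_{n+1}=\Phi(I_n,\omega_n,x_n),
\]
so that $x_n\in I_n$. The return time is
\[
R_\omega(x)=\min\{n\ge1;\ |I_n|=1\}.
\]
We set $R_\omega(x)=\infty$ if no interval $I_n$ with $n\geq1$ is defined and of
length $1$.

The recursion divides $\Delta$ into \emph{$n$-cells}. These are disjoint open
intervals which cover $\Delta$ up to a countable set. On each $n$-cell $J$ the
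intervals $I_0,\dots,I_n$ are constant, and $g^n_\omega:J\to I_n$ is a
diffeomorphism. The only $0$-cell is $\Delta$. Given an $n$-cell $J$, the
$(n+1)$-cells in $J$ are the sets
\[
\{x\in J;\ x_n\in K,\ x_{n+1}\in I'\},
\]
where $K\in\mathcal W(I_n,\omega_n)$ and $I'$ is a component of
$g_{\omega_n}(K)\setminus\Z$. The stated properties follow by induction. The
$n$-cells depend only on $\omega_0,\dots,\omega_{n-1}$, and $\{R_\omega=n\}$ is
a union of $n$-cells. We define
\[
\mathcal P(\omega)=\bigcup_{n\ge1}\{J;\ J\text{ is an $n$-cell on which }
R_\omega=n\}.
\]

\begin{lemma}\label{lem:dist}
Let $x,y$ lie in the same $n$-cell, and put $d_k=|x_k-y_k|/|I_k|$. Then
\[
d_k\le2^{k-n}d_n\quad(0\le k\le n)
\qquad\text{and}\qquad
\log\frac{|(g^n_\omega)'(x)|}{|(g^n_\omega)'(y)|}\le4d_n\le4 .
\]
\end{lemma}

\begin{proof}
For $k<n$, the points $x_k,y_k$ lie in the same $K\in\mathcal W(I_k,\omega_k)$,
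and $I_{k+1}\subset g_{\omega_k}(K)$. By Lemma~\ref{lem:piece}(a) and
$|K|\le|I_k|/4$,
\[
d_{k+1}\ge\frac{|x_{k+1}-y_{k+1}|}{|g_{\omega_k}(K)|}
\ge\frac{|x_k-y_k|}{2|K|}\ge2d_k .
\]
This proves the first claim. Lemma~\ref{lem:piece}(a) and the same chain of
inequalities give
\[
\log\frac{|g_{\omega_k}'(x_k)|}{|g_{\omega_k}'(y_k)|}
\le\frac{|x_k-y_k|}{|K|}\le2d_{k+1}\le2\cdot2^{k+1-n}d_n .
\]
Summing over $0\le k<n$ proves the second claim.
\end{proof}

\subsection{Measurability of the return time
\texorpdfstring{$R$}{R}}\label{sec:meas}

Identify an interval with its pair of endpoints. The dyadic subinterval of $I$
of a given generation containing $x$ is a Borel function of $(I,x)$, and
\eqref{eq:adm} is a closed condition on $(I,K,t)$. The member $K$ of
$\mathcal W(I,t)$ containing $x$ is the first admissible one among these
subintervals, so it is a Borel function of $(I,t,x)$ on a Borel domain. The same
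is then true of
\[
\Phi(I,t,x)=g_t(K)\cap\big(\lfloor g_t(x)\rfloor,\lfloor g_t(x)\rfloor+1\big).
\]
Hence $I_n$ is a Borel function of $(x,\omega_0,\dots,\omega_{n-1})$. It follows
that $R$ is measurable, and that whether $R_\omega(x)=n$ is determined by these
variables.

\subsection{Random Young tower}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We proceed in three steps. Let
\[
Z_n(\omega)=\int_{\{R_\omega>n\}}|I_n|^{-1/3}\,\dd x .
\]
Since $|I_n|\le1$, and by the definitions of $R$ and $V$,
\begin{equation}\label{eq:Z}
Z_0=1,\qquad m(R_\omega>n)\le Z_n(\omega),\qquad
Z_{n+1}(\omega)=\int_{\{R_\omega>n\}}V(I_{n+1})\,\dd x .
\end{equation}

\begin{step}
The tail estimates \textup{(i)} hold.
\end{step}

Fix $\omega_0,\dots,\omega_{n-1}$. Up to a countable set, $\{R_\omega>n\}$ is a
union of $n$-cells. Let $J$ be one of them and let $I=g^n_\omega(J)$. By
Lemma~\ref{lem:dist}, $|(g^n_\omega)'|\ge e^{-4}|I|/|J|$ on $J$. Changing
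variables,
\[
\int_JV(I_{n+1})\,\dd x
\le e^4\,\frac{|J|}{|I|}\int_IV(\Phi(I,\omega_n,y))\,\dd y .
\]
Integrate over $\omega_n$ and apply Proposition~\ref{prop:growth} with
$T=\omega_n$ and $H=D$. Since $36e^4<2000$, the result is at most
$\lambda|J||I|^{-1/3}$. Summing over $J$ and using \eqref{eq:Z}, we find
\[
\int Z_{n+1}\,\nu(\dd\omega_n)\le\lambda Z_n .
\]
Therefore $\PP\otimes m(R>n)\le\E Z_n\le\lambda^n$. Now put
$C(\omega)=\sup_{n\ge0}\lambda^{-n/3}\,m(R_\omega>n)$. Since
$m(R_\omega>n)\le1$,
\[
\E\,C^2\le\sum_{n\ge0}\lambda^{-2n/3}\,\E\,m(R_\omega>n)
\le\sum_{n\ge0}\lambda^{n/3}<\infty .
\]
This proves (i). In particular $\mathcal P(\omega)$ is a partition of $\Delta$
(mod $0$) for all $\omega$ in a $\theta$-invariant set of full measure.

\begin{step}
Properties \textup{(ii)}, \textup{(P1)}, \textup{(P2)} and \textup{(P3)} hold.
\end{step}

If $P\in\mathcal P(\omega)$ has return time $n$, then $g^n_\omega$ maps $P$
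diffeomorphically onto an integer translate of $\Delta$. This gives (P1). In
Lemma~\ref{lem:dist} we now have $d_0=|x-y|$ and
$d_n=|f^n_\omega(x)-f^n_\omega(y)|$, which gives (ii).

By (ii), a branch with return time $n$ expands distances by at least
$2^n\ge2$. As $|\Delta|=1$, it follows that $|x-y|\le2^{-s_\omega(x,y)}$ for
$x,y\in\Delta$. Together with (ii), this gives (P2) with $C_0=4$ and
$\beta=1/2$.

Suppose that $(x,\ell)$ and $(y,\ell)$ lie in the same element of
$\bigvee_{j=0}^n(F^j_\omega)^{-1}\widehat{\mathcal P}(\theta^j\omega)$. Starting
from the fibre $\theta^{-\ell}\omega$, the points $x$ and $y$ then follow the
same branches of the induced map until their first return after time $\ell+n$.
The return times of these branches add up to more than $n$. So
$|x-y|\le2^{-n}$, which proves (P3).

\begin{step}
Properties \textup{(iii)}, \textup{(P4)} and \textup{(P5)} hold.
\end{step}

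Fix $\omega$ and apply Proposition~\ref{prop:growth} with $I=\Delta$ and the
constant $T=\omega_0$. Then $Y$ is uniform on $\Sone$, so we may take $H=1$. By
\eqref{eq:Z},
\[
m(R_\omega>1)\le Z_1(\omega)\le36B\alpha^{-1/3}\le\lambda\le1/2 .
\]
This is (iii), and it gives (P4) with $N=1$, $t_1=1$ and $\varepsilon_1=1/3$.
The stopping time property was shown in Section~\ref{sec:meas}, and
$\int R\,\dd(\PP\otimes m)\le\sum_{n\ge0}\lambda^n\le2$ by Step~1. So (P5)
holds, and the proof is complete.
\end{proof}

\begin{remark}
The proof uses only that the $\omega_n$ are independent and identically
distributed, with density modulo $1$ at most $D$. It therefore also covers the
non-uniform noise distributions mentioned in \cite[Section 2.2]{CT}.
\end{remark}

\section{Quenched decay of correlations}\label{sec:decay}

The passage from the tower to correlations is the same as in \cite{CT}. It
relies on the following result of Du, which we quote in the form recorded in
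\cite[Section 5]{CT}. It plays no part in the proof of Theorem~\ref{thm:A}.

\begin{theorem}[{\cite[Theorems 1.2.5 and 1.2.6]{Du}}]\label{thm:Du}
Suppose that $f^n_\omega$ admits a random Young tower. Suppose also that there
are $K_0,\gamma_0,\kappa>0$ such that
$\PP\otimes m(R>n)\le K_0e^{-\gamma_0n}$ for all $n$ and, almost surely,
$|(f^R_\omega)'|>\kappa$ on the interior of every element of
$\mathcal P(\omega)$. Then the conclusions of Corollary~\ref{cor:B} hold.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Parts (i) and (ii) of Theorem~\ref{thm:A} give the hypotheses of
Theorem~\ref{thm:Du}, with $K_0=1$, $\gamma_0=\log(1/\lambda)$ and $\kappa=1$.
\end{proof}

The quenched almost sure invariance principle \cite[Corollary C]{CT} is obtained
there by applying a theorem of Su \cite{Su} to the tower. Theorem~\ref{thm:A}
can be used in that deduction, which we do not repeat.

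\end{document}
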